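\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EXP}[1]{\mathsf{E}\!\left[#1\right]}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Optimally Resilient Subgradient Projection Algorithms for
Byzantine Convex Optimization in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $m$ networked agents, each holding a convex function on a common
convex set in $\R^d$, when up to $b$ of them may behave arbitrarily. The
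average of the $h$ honest functions cannot be minimized in this setting. Su and
Vaidya proposed to minimize instead a convex combination of the honest
functions in which many weights are bounded away from zero. They found the
largest possible number of such weights for $d=1$ and left the case of vector
arguments open.

We determine this number for every $d$. The problem is solvable if and only if
$m\ge\max\{3,d+1\}b+1$ and the network is $(2b+1)$-connected. In that case
$h-db$ weights can be kept at or above $1/((d+1)(h-db))$, and $h-db$ cannot be
increased. The algorithm allows nonsmooth functions and stochastic subgradient
errors, and it needs no similarity among the functions. It reaches accuracy
$\eps$ with $\eps^{-O(d)}$ subgradient evaluations. We also prove that, for
$d\ge6$, every deterministic protocol with the optimal number of weights needs
$\eps^{-\Omega(d)}$ evaluations, even for smooth functions.
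\end{abstract}

\section{Introduction}

Estimation and learning tasks in networks often ask the agents to minimize a
sum of privately held convex functions. A sensor can be captured, however, and
a participant in a learning task can lie. Such an agent is called
\emph{Byzantine}. It may send arbitrary messages, and it may also follow the
protocol faithfully with an invented objective. The second behavior cannot be
detected, so no protocol can always minimize the sum of the honest objectives.

We study the relaxation introduced by Su and Vaidya \cite{SV15,SV16,SV21}. The
honest agents must agree on a minimizer of some convex combination of the
\emph{honest} objectives, and at least $\gamma$ of the weights must be at least
$\beta$. For scalar arguments, smooth objectives and a complete network with
$m>3b$, they proved that the largest possible $\gamma$ is $h-b$ and attained it
with $\beta=1/(2(h-b))$. They left vector arguments open \cite{SV16}. Their
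analysis uses the convexity of the set of acceptable outputs, which fails in
the plane. For example, the minimizers of the convex combinations of
$x_1^2+4x_2^2$ and $4(x_1-1)^2+(x_2-1)^2$ form a curve from $(0,0)$ to $(1,1)$
that misses the midpoint.

Later work has changed either the hypotheses or the goal. Sundaram and
Gharesifard \cite{SG19} treat scalar problems on incomplete networks. In higher
dimensions, exact or approximate minimization is possible under redundancy
conditions on the objectives \cite{GV20,LGV21}. Robust aggregation rules give
errors that depend on the dissimilarity of the gradients \cite{KHJ22}. Without
such conditions, the method of \cite{KXS20} reaches a bounded region that
contains the true minimizer. To our knowledge, no earlier protocol minimizes a
convex combination of general honest objectives to arbitrary accuracy when
$d\ge2$.

Two other lines of work are close to ours. When $f_i(x)=\|x-q_i\|^2$ and
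$\gamma=1$, the problem is Byzantine vector consensus, whose threshold on
complete networks is $\max\{3,d+1\}b+1$ \cite{MHVG15}. Our impossibility
examples adapt the simplex configurations used there. On the geometric side,
Greenberg's theorem on majority cores \cite{Gre79} and Karasev's topological
central point theorem \cite{Kar12} produce points that survive the deletion of
any $b$ out of $(d+1)b+1$ participants. These theorems do not control the
weights.

Our starting point is the algorithm of Ram, Nedi\'c and Veeravalli
\cite{RNV10}, which builds on \cite{NO09}. Each agent averages the iterates it
receives and then takes a projected step along a noisy subgradient. The
analysis combines a disagreement estimate with an iterate relation. (Optimal
fault-free rates have since been obtained in \cite{Sca18,Kov24}.) The authors of
\cite{RNV10} caution that unequal stepsizes may cause a weighted sum to be
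minimized. We use this effect deliberately. With stepsizes proportional to a
weight vector, their algorithm approximately evaluates the map from weights to
minimizers, and agents of weight zero take no part. We run it for many weight
vectors. Runs that contain a faulty agent return arbitrary points, and nobody
knows which runs these are. A fixed point argument shows that the resulting
table still determines a point that is acceptable for every possible faulty
set.

The contributions are: 1) a necessary and sufficient condition for solvability,
in every dimension and on every undirected network; 2) the optimal value
$\gamma=h-db$, attained with $\beta=1/((d+1)\gamma)$ for nonsmooth constrained
problems with stochastic errors; 3) a proof that the cost of this guarantee is
$\eps^{-\Theta(d)}$ evaluations. For $d=1$ our values of $\beta$ and $\gamma$
are those of \cite{SV16}. Our algorithm is much heavier than the trimmed
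gradient iteration used there. The third result shows that no deterministic
method with the same guarantee has a polynomial rate whose exponent is
independent of $d$.

Section~\ref{sec:problem} gives the model and the algorithm.
Section~\ref{sec:prelim} collects the tools, and Section~\ref{sec:basic}
analyzes a single run. The performance bounds are in Section~\ref{sec:conv} and
the lower bounds in Section~\ref{sec:lower}. Sections~\ref{sec:impl}
and~\ref{sec:disc} contain consequences and remaining questions.

\section{Problem, algorithm and assumptions}\label{sec:problem}

\subsection{Problem}

The agents $V=\{1,\ldots,m\}$ are the nodes of a known undirected graph. They
exchange real-valued messages in synchronous rounds, and a receiver knows which
neighbor sent each message. An integer $b$ with $1\le b<m$ is given, and
$\cF=\{F\subseteq V:|F|\le b\}$. An unknown set $F^*\in\cF$, fixed in advance,
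is faulty. Its members may collude and may know all the functions and the whole
past. We write $H=V\setminus F^*$ and $h=|H|$. Unmarked norms are Euclidean.

\begin{assumption}\label{a:convex}
The set $X\subset\R^d$ is compact and convex, with nonempty interior and
diameter $R$. Each $f_i$, $i\in H$, is convex on an open convex set containing
$X$, and its subgradients at points of $X$ have norm at most $G$. The agents
know $X$ and $G$.
\end{assumption}

For a probability vector $\lambda$ supported in $H$, let
\[
f_\lambda=\sum_{i\in H}\lambda_if_i,\qquad
e_\lambda(x)=f_\lambda(x)-\min_{y\in X}f_\lambda(y).
\]
A point $x\in X$ is \emph{$(\beta,\gamma,\eps)$-valid} if $e_\lambda(x)\le\eps$
for some such $\lambda$ that has at least $\gamma$ entries of size at least
$\beta$.

A \emph{guarantee} is a list of pairs $(\beta_h,\gamma_h)$, $m-b\le h\le m$,
with $\beta_h>0$ and integers $\gamma_h\ge1$. It is \emph{achievable} if for all
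$G$ and $\eps>0$ some deterministic protocol makes the honest agents stop with
the same $(\beta_h,\gamma_h,\eps)$-valid point, whatever the functions and the
faulty behavior. In this definition each agent may evaluate its own function
and its subgradients exactly. Our algorithm needs only noisy subgradients.

\subsection{Algorithm}

Suppose that $m>(d+1)b$. To each candidate faulty set $F\in\cF$ we attach the
polytope
\[
W_F=\Big\{\lambda\in\R^m:\ \sum_i\lambda_i=1,\quad
0\le\lambda_i\le\frac1{m-|F|-db}\ \ (i\in V),\quad
\lambda_i=0\ \ (i\in F)\Big\}.
\]
Capped weights of this kind also define zonoid trimming in statistics
\cite{KM97}. Let $\cS$ be the family of sets $S\subseteq V$ with
$|S|\ge m-(d+1)b$, and let $u(S)$ be the uniform probability vector on $S$. Put
\[
\Omega=\Big\{\sum_{j=0}^dt_ju(S_j):\ S_0,\ldots,S_d\in\cS,\quad t_j\ge0,\quad
\sum_{j=0}^dt_j=1\Big\}.
\]
For an integer $N\ge1$, let $\Lambda\subset\Omega$ consist of the points
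obtained when all $Nt_j$ are integers, and let $r=(d+1)/N$. Then
\begin{equation}\label{eq:count}
|\Lambda|\le2^{m(d+1)}(N+1)^d .
\end{equation}
The algorithm has three steps. Throughout, a received vector is projected onto
$X$, and a missing one is replaced by a fixed $x_0\in X$.

\medskip\noindent\emph{Step 1.} For each $p\in\Lambda$, the agents in
$S=\supp p$ carry out a separate run. They start from $w_{i,0}=x_0$ and compute,
for $k=0,\ldots,K-1$,
\begin{equation}\label{eq:run}
v_{i,k}=\sum_{j\in S}a_{i,j}w_{j,k},\qquad
w_{i,k+1}=P_X\left[v_{i,k}-\alpha p_i\,g_{i,k}\right].
\end{equation}
Here $P_X$ is the Euclidean projection, and $g_{i,k}$ is a noisy subgradient of
$f_i$ at $v_{i,k}$. This is the iteration of \cite{RNV10} with stepsize
$\alpha p_i$ at agent $i$.

\medskip\noindent\emph{Step 2.} For each $p\in\Lambda$, the lowest-numbered
agent $j\in\supp p$ announces $z_p=\frac1K\sum_{k=0}^{K-1}v_{j,k}$ by Byzantine
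broadcast (Theorem~\ref{thm:ba}).

\medskip\noindent\emph{Step 3.} Every agent forms the sets
\begin{equation}\label{eq:Y}
Y_F=\bigcup_{\lambda\in W_F}
\conv\{z_p:\ p\in\Lambda,\ \supp p\cap F=\emptyset,\ \|p-\lambda\|_1\le r\}
\end{equation}
and outputs the lexicographically smallest point $\hat x$ of
$\bigcap_{F\in\cF}Y_F$.

\medskip
Each $Y_F$ is a finite union of polytopes, so Step~3 amounts to finitely many
linear programs. We will show that the intersection is never empty.

\subsection{Additional assumptions}

The first assumption will turn out to be necessary.

\begin{assumption}\label{a:net}
We have $m\ge\max\{3,d+1\}b+1$, and the graph is $(2b+1)$-vertex-connected.
\end{assumption}

\begin{assumption}\label{a:weights}
There is $\sigma\in[0,1)$ such that, in each run, $A=(a_{i,j})_{i,j\in S}$ is
doubly stochastic and $\|A-J\|_2\le\sigma$, where all entries of $J$ equal
$1/|S|$.
\end{assumption}

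Under Assumption~\ref{a:net}, any two honest agents can communicate reliably
through relays. The choice $A=J$, $\sigma=0$ is therefore always available. If
the graph is $((d+1)b+1)$-connected, then every support $S$ induces a connected
subgraph. One may then use lazy Metropolis weights on that subgraph, and Step~1
needs no relaying.

\begin{assumption}\label{a:noise}
For an honest agent $i$, the conditional mean of $g_{i,k}$ given the past is a
subgradient of $f_i$ at $v_{i,k}$, and the conditional mean of $\|g_{i,k}\|^2$
is at most $G^2$.
\end{assumption}

\section{Preliminaries}\label{sec:prelim}

\subsection{Agreement and fixed point computation}

We use two published results. In \emph{binary agreement} each agent has an
input bit. The honest agents must output the same bit, and it must equal their
input whenever their inputs coincide.

\begin{theorem}[\cite{PSL80,Dol82,FLM86}]\label{thm:ba}
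Let $m\ge3$. If $m\ge3b+1$ and the graph is $(2b+1)$-connected, there are
terminating deterministic protocols for reliable transmission between any two
honest agents and for Byzantine broadcast. In the latter, all honest agents
obtain the same value, which is the sender's value if the sender is honest. If
either condition fails, no deterministic protocol solves binary agreement.
\end{theorem}

\begin{theorem}[\cite{HPV89}]\label{thm:hpv}
For each $n\ge3$ there is $c_n>0$ such that the following holds for all small
$\delta>0$. Consider a deterministic algorithm that evaluates a map
$T:[0,1]^n\to[0,1]^n$ and returns $x$ with $\|T(x)-x\|_\infty\le\delta$ whenever
$T$ is $2$-Lipschitz in the maximum norm. In the worst case it makes at least
$c_n\delta^{-(n-2)}$ evaluations.
\end{theorem}

\subsection{Weight vectors}

In the rest of this section $m>(d+1)b$.

\begin{lemma}\label{lem:weights}
\begin{itemize}
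\item[(a)] Given between $1$ and $d+1$ members of $\cF$, let $S$ be the
complement of their union. Then $S\in\cS$, and $u(S)\in W_F$ for each of the
given sets $F$.
\item[(b)] For each $\lambda\in\Omega$ there is $p\in\Lambda$ with
$\supp p\subseteq\supp\lambda$ and $\|p-\lambda\|_1<r$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For each given $F$, the set $S$ is disjoint from $F$ and
$|S|\ge m-|F|-db\ge m-(d+1)b$.

(b) Write $\lambda=\sum_jt_ju(S_j)$. Round each $Nt_j$ to its floor or its
ceiling so that the sum remains $N$. Zero coefficients stay zero, and each of
the $d+1$ coefficients changes by less than $1/N$.
\end{proof}

We measure the quality of a point by
\[
e(x)=\min_{\lambda\in W_{F^*}}e_\lambda(x).
\]
This function is nonnegative and $G$-Lipschitz on $X$. The next lemma turns the
upper bounds on the weights in $W_{F^*}$ into lower bounds.

\begin{lemma}\label{lem:valid}
Let Assumption~\ref{a:convex} hold, and let $\gamma=h-db$ and
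$\beta=1/((d+1)\gamma)$. Then every $x\in X$ is $(\beta,\gamma,e(x))$-valid,
with a weight vector in $W_{F^*}$.
\end{lemma}

\begin{proof}
Choose $\lambda\in W_{F^*}$ with $e_\lambda(x)=e(x)$, and let $x^*$ minimize
$f_\lambda$ on $X$. By the optimality condition and the sum rule, there are
$g_i\in\partial f_i(x^*)$, $i\in H$, such that $g=\sum_i\lambda_ig_i$ satisfies
$g^T(y-x^*)\ge0$ for all $y\in X$. Consider the polytope
\[
Q=\Big\{\mu\in W_{F^*}:\ \sum_{i\in H}\mu_ig_i=g\Big\},
\]
which contains $\lambda$. For every $\mu\in Q$, the point $x^*$ minimizes
$f_\mu$ on $X$. Hence $e_\mu(x)=\sum_i\mu_i(f_i(x)-f_i(x^*))$ is linear on $Q$,
and some vertex $\mu$ of $Q$ has $e_\mu(x)\le e(x)$.

As a subset of $\R^H$, the polytope $Q$ is cut from the box $[0,1/\gamma]^H$ by
$d+1$ linear equations. So at most $d+1$ entries of $\mu$ lie strictly between
$0$ and $1/\gamma$; call them fractional. Let $\gamma-\ell$ entries equal
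$1/\gamma$. If $\ell=0$ we are done. Otherwise the fractional entries sum to
$\ell/\gamma$, so there are more than $\ell$ of them. After the $\ell-1$ largest
are removed, the others still sum to at least $1/\gamma$. Thus the $\ell$-th
largest is at least $1/((d+1)\gamma)$, and $\mu$ has at least $\gamma$ entries
of size at least $\beta$.
\end{proof}

\subsection{An intersection lemma}

For affine maps the following statement is a case of Helly's theorem. Its
analogue for the faces of a simplex is Karasev's theorem \cite{Kar12}. The proof
is a standard argument of Knaster--Kuratowski--Mazurkiewicz type.

\begin{lemma}\label{lem:helly}
For every continuous $\phi:\Omega\to\R^d$, the sets $Z_F=\phi(W_F\cap\Omega)$,
$F\in\cF$, have a common point.
\end{lemma}

\begin{proof}
The sets $Z_F$ are compact, and they are nonempty by
Lemma~\ref{lem:weights}(a). Let $P$ be a $d$-simplex containing $\phi(\Omega)$.
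If there is no common point, then
\[
\delta=\min_{x\in P}\max_{F\in\cF}\dist(x,Z_F)>0 .
\]
Triangulate $P$ with simplices of diameter less than $\delta$. Give each vertex
$v$ a label $F(v)\in\cF$ such that $\dist(v,Z_{F(v)})\ge\delta$. For a simplex
$\tau$ of the triangulation, of any dimension, let $S_\tau$ be the complement
of the union of the labels of its vertices.

Define a continuous map $\psi$ on $P$ by sending the barycenter of each $\tau$
to $u(S_\tau)$ and extending affinely over the cells of the barycentric
subdivision. A cell is spanned by the barycenters of a chain
$\{v\}=\tau_0\subset\tau_1\subset\cdots\subset\tau_d$. Each $\tau_j$ contains
$v$ and has at most $d+1$ vertices. Lemma~\ref{lem:weights}(a) gives
$S_{\tau_j}\in\cS$ and $u(S_{\tau_j})\in W_{F(v)}$ for all $j$. Since $W_{F(v)}$
is convex, $\psi$ maps the cell into $W_{F(v)}\cap\Omega$.

By Brouwer's theorem, $\phi\circ\psi:P\to P$ has a fixed point $x$. Take a cell
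containing $x$, with its vertex $v$ as above. Then
$x=\phi(\psi(x))\in Z_{F(v)}$. Both $x$ and $v$ lie in $\tau_d$, so
$\|x-v\|<\delta$. This contradicts the choice of $F(v)$.
\end{proof}

\section{Basic relations}\label{sec:basic}

Fix $p\in\Lambda$ with $S=\supp p\subseteq H$, and let
Assumptions~\ref{a:convex}--\ref{a:noise} hold. All messages of this run pass
between honest agents and arrive intact, so \eqref{eq:run} is executed as
written. The two lemmas below are weighted versions of the two basic relations
of \cite{RNV10}. With exact subgradients they hold without the expectations.

\subsection{Disagreement estimate}

Let $y_k=\frac1{|S|}\sum_{i\in S}v_{i,k}$ and
$D_k=\big(\sum_{i\in S}\|v_{i,k}-y_k\|^2\big)^{1/2}$.

\begin{lemma}\label{lem:dis}
For all $k$, we have $\EXP{D_k}\le\alpha G\sigma/(1-\sigma)$.
\end{lemma}

\begin{proof}
Write $w_{i,k+1}=v_{i,k}+s_{i,k}$. Since $v_{i,k}\in X$ and the projection is
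nonexpansive, $\|s_{i,k}\|\le\alpha p_i\|g_{i,k}\|$. Double stochasticity gives
\[
v_{i,k+1}-y_{k+1}=\sum_{j\in S}(A-J)_{i,j}\,(v_{j,k}-y_k+s_{j,k}).
\]
Therefore
$D_{k+1}\le\sigma D_k+\sigma\alpha\big(\sum_ip_i^2\|g_{i,k}\|^2\big)^{1/2}$.
By Jensen's inequality and $\sum_ip_i^2\le1$, the square root has mean at most
$G$. As $D_0=0$, we get $\EXP{D_k}\le\alpha G\sum_{\ell=1}^k\sigma^\ell$.
\end{proof}

\subsection{Iterate relation}

From now on we take
\begin{equation}\label{eq:alpha}
\alpha=\frac R{2G}\sqrt{\frac{m(1-\sigma)}K},\qquad
\rho_K=2GR\sqrt{\frac m{(1-\sigma)K}} .
\end{equation}

\begin{lemma}\label{lem:iter}
We have $\EXP{e_p(z_p)}\le\rho_K$.
\end{lemma}

\begin{proof}
Let $x^*$ minimize $f_p$ on $X$, and put
$L_k=\sum_{i\in S}\|v_{i,k}-x^*\|^2$. Convexity of the squared norm, double
stochasticity and nonexpansiveness give
\[
L_{k+1}\le\sum_i\|w_{i,k+1}-x^*\|^2
\le L_k-2\alpha\sum_ip_i\,g_{i,k}^T(v_{i,k}-x^*)
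+\alpha^2\sum_ip_i^2\|g_{i,k}\|^2 .
\]
Let $j$ be the agent who announces $z_p$. The conditional mean of
$g_{i,k}^T(v_{i,k}-x^*)$ is at least $f_i(v_{i,k})-f_i(x^*)$. Since
$\|v_{i,k}-v_{j,k}\|\le2D_k$, this is at least $f_i(v_{j,k})-f_i(x^*)-2GD_k$.
Hence
\[
\EXP{L_{k+1}}\le\EXP{L_k}-2\alpha\EXP{e_p(v_{j,k})}
+4\alpha G\,\EXP{D_k}+\alpha^2G^2 .
\]
Sum over $k<K$, and use $L_0\le mR^2$, Lemma~\ref{lem:dis} and the convexity of
$e_p$. This yields
\[
\EXP{e_p(z_p)}\le\frac{mR^2}{2\alpha K}+\frac{2\alpha G^2\sigma}{1-\sigma}
+\frac{\alpha G^2}2
\le\frac{mR^2}{2\alpha K}+\frac{2\alpha G^2}{1-\sigma}=\rho_K .\qedhere
\]
\end{proof}

\section{Convergence in mean and with probability 1}\label{sec:conv}

We now combine the runs. The proof uses nothing about a run with a faulty
member except that all honest agents record the same result for it.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{a:convex}--\ref{a:noise} hold, and let $\alpha$ be given by
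\eqref{eq:alpha}. Then Step~3 is well defined, and all honest agents output the
same $\hat x\in X$. This point is $(\beta,\gamma,e(\hat x))$-valid with
\[
\gamma=h-db,\qquad\beta=\frac1{(d+1)(h-db)},
\]
and
\[
\EXP{e(\hat x)}\le\frac{(d+1)GR}N+|\Lambda|\,\rho_K .
\]
With exact subgradients, $e(\hat x)\le(d+1)GR/N+\rho_K$.
\end{theorem}

\begin{proof}
After Step~2 the honest agents hold the same table $(z_p)_{p\in\Lambda}$ of
points of $X$. For $\lambda\in\Omega$ define
\[
\kappa_p(\lambda)=\max\{0,\,r-\|p-\lambda\|_1\}\prod_{i\in\supp p}\lambda_i,
\qquad
\phi(\lambda)=
\frac{\sum_{p\in\Lambda}\kappa_p(\lambda)z_p}{\sum_{p\in\Lambda}\kappa_p(\lambda)} .
\]
The denominator is positive by Lemma~\ref{lem:weights}(b), so $\phi$ is
continuous on $\Omega$. If $\lambda\in W_F$ and $\kappa_p(\lambda)>0$, then
$\|p-\lambda\|_1<r$, and the product forces $\supp p\cap F=\emptyset$. Thus
$\phi(W_F\cap\Omega)\subseteq Y_F$. By Lemma~\ref{lem:helly}, the compact set
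$\bigcap_FY_F$ is nonempty. So $\hat x$ is well defined and common to the honest
agents.

In particular $\hat x\in Y_{F^*}$. There is therefore $\lambda\in W_{F^*}$ such
that $\hat x$ is a convex combination of points $z_p$ with $\supp p\subseteq H$
and $\|p-\lambda\|_1\le r$. We have
\[
e_\lambda(x)=\max_{y\in X}\sum_{i\in H}\lambda_i\,(f_i(x)-f_i(y)),
\qquad|f_i(x)-f_i(y)|\le GR .
\]
It follows that $e_\lambda(z_p)\le e_p(z_p)+GRr$ for each of these $p$. By the
convexity of $e_\lambda$,
\[
e(\hat x)\le e_\lambda(\hat x)\le
GRr+\max_{p\in\Lambda,\ \supp p\subseteq H}e_p(z_p).
\]
With exact subgradients, the maximum is at most $\rho_K$ by
Lemma~\ref{lem:iter}. In general it is at most the sum of its nonnegative
terms, whose mean is at most $|\Lambda|\rho_K$. Lemma~\ref{lem:valid} gives the
values of $\beta$ and $\gamma$.
\end{proof}

To reach accuracy $\eps$, take $N=\lceil2(d+1)GR/\eps\rceil$ and then choose $K$
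so that the second term is at most $\eps/2$. An agent evaluates at most
$|\Lambda|K$ subgradients. By \eqref{eq:count}, this number is $O(\eps^{-d-2})$
with exact subgradients and $O(\eps^{-3d-2})$ with stochastic errors. The
constants depend on $m,d,\sigma,G$ and $R$.

Repeating the algorithm gives an asymptotic statement of the type proved in
\cite{SV16} for $d=1$.

\begin{corollary}
Under the conditions of Theorem~\ref{thm:main}, let $\hat x_t$ be the output for
accuracy $2^{-t}$, $t=1,2,\ldots$. The distance from $\hat x_t$ to the set of
$(\beta,\gamma,0)$-valid points tends to $0$ with probability~1 and in mean
square.
\end{corollary}

\begin{proof}
Since $\sum_t\EXP{e(\hat x_t)}<\infty$, we have $e(\hat x_t)\to0$ with
probability~1. The function $e$ is continuous on the compact set $X$, so the
distance to its zero set tends to $0$. Every zero is $(\beta,\gamma,0)$-valid by
Lemma~\ref{lem:valid}. Convergence in mean square follows because the distances
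are at most $R$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Both theorems of this section use the following observation. Suppose that all
$m$ agents follow a protocol and output $\hat x$. For any $F\in\cF$, the same
execution occurs when the agents in $F$ are faulty and merely imitate honest
agents. Hence $\hat x$ must be valid with respect to $V\setminus F$ for
\emph{every} $F\in\cF$.

\subsection{Resilience}

\begin{theorem}\label{thm:char}
Let $X$ be as in Assumption~\ref{a:convex}.
\begin{itemize}
\item[(a)] Some guarantee is achievable if and only if Assumption~\ref{a:net}
holds. In that case the guarantee $\gamma_h=h-db$,
$\beta_h=1/((d+1)\gamma_h)$ is achievable.
\item[(b)] Every achievable guarantee has $\gamma_h\le h-db$ for all $h$.
\item[(c)] If $m=(d+1)b+1$, every achievable guarantee has
$\beta_{m-b}\le1/(d+1)$.
\end{itemize}
\end{theorem}

\begin{proof}
Sufficiency in (a) is Theorem~\ref{thm:main} with $A=J$. For the other claims,
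fix a simplex in $X$ with vertices $q_0,\ldots,q_d$ and barycentric coordinates
$\pi_0,\ldots,\pi_d$. We say that agent $i$ is placed at $c_i$ if
$f_i(x)=\|x-c_i\|^2$. Then $e_\lambda(x)=\|x-\sum_i\lambda_ic_i\|^2$. So if
$\lambda$ witnesses the validity of $\hat x$, then
\begin{equation}\label{eq:bary}
\pi_j(\hat x)=\sum_i\lambda_i\pi_j(c_i)+O(\sqrt\eps),\qquad j=0,\ldots,d .
\end{equation}

(a) If $m\le(d+1)b$, place all agents at vertices, at most $b$ at each. Taking
for $F$ the agents at $q_j$ gives $\pi_j(\hat x)=O(\sqrt\eps)$ for every $j$.
For small $\eps$ this contradicts $\sum_j\pi_j(\hat x)=1$. Thus
$m\ge(d+1)b+1\ge3$.

Next, an achievable guarantee yields binary agreement. An agent with input $j$
places itself at $q_j$, the protocol is run with $\sqrt\eps<\|q_0-q_1\|/2$, and
the decision is $0$ exactly when $\hat x$ is closer to $q_0$ than to $q_1$.
Theorem~\ref{thm:ba} gives the rest of Assumption~\ref{a:net}.

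(b) Place $b$ agents at each of $q_1,\ldots,q_d$ and the other $m-db>b$ agents
at $q_0$. As before, $\pi_j(\hat x)=O(\sqrt\eps)$ for $j\ge1$. Now let $F$
consist of $m-h$ agents at $q_0$. By \eqref{eq:bary}, a witness for this $F$
gives total weight $O(\sqrt\eps)$ to the $db$ honest agents at
$q_1,\ldots,q_d$. For small $\eps$, none of them has weight as large as
$\beta_h$.

(c) Place $b$ agents at each vertex and one at the centroid. Taking for $F$ the
agents at $q_j$ gives $\pi_j(\hat x)\le1/(d+1)+O(\sqrt\eps)$ for every $j$. Now
take any $F$ of size $b$ that contains the agent at the centroid. By
\eqref{eq:bary}, each weight in a witness is at most $1/(d+1)+O(\sqrt\eps)$.
\end{proof}

Since $\beta_h\gamma_h\le1$ always holds, the value of $\beta_h$ in part (a) is
within a factor $d+1$ of the best possible for the optimal $\gamma_h$. Part (c)
shows that this factor cannot be reduced in general.

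\subsection{Number of evaluations}

The hypothesis on $\gamma_{m-b}$ in the next theorem holds for the optimal value
$m-(d+1)b$. When $m\le(d+2)b$, it holds for every guarantee.

\begin{theorem}\label{thm:query}
Let $d\ge6$, $n=\lfloor d/2\rfloor$ and $m>(d+1)b$, and fix a guarantee with
$\gamma_{m-b}>m-(d+2)b$. There are a ball $X$ and constants $G,c>0$ with the
following property. For all small $\eps$, every deterministic protocol that
meets the guarantee with accuracy $\eps$ makes at least
\[
c\,\eps^{-(n-2)/4}
\]
evaluations of values and gradients, in total, on some instance with smooth
functions and no faulty agents.
\end{theorem}

\begin{proof}
We reduce from the problem in Theorem~\ref{thm:hpv}. Put $\delta=\eps^{1/4}$ and
$\beta=\beta_{m-b}$. Constants in $O(\cdot)$ depend only on $d$ and $\beta$. We
first treat $d=2n$.

\emph{Smoothing the map.} Let $T:[0,1]^n\to[0,1]^n$ be $2$-Lipschitz in the
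maximum norm. Extend it to $\R^n$ by first clipping each coordinate to $[0,1]$.
Fix a smooth $\chi\ge0$, supported in $(-1,1)^n$, whose integer translates sum
to $1$, and set
\[
U(x)=\sum_{\ell\in\mathbb Z^n}\chi(x/\delta-\ell)\,T(\delta\ell)\in[0,1]^n .
\]
At most $2^n$ terms contribute at a given $x$, and each has
$\|T(\delta\ell)-T(x)\|_\infty\le2\delta$. The derivatives of the translates of
$\chi$ sum to zero. Hence
\[
\|U-T\|_\infty\le2\delta,\qquad DU=O(1),\qquad D^2U=O(1/\delta),
\]
and $U(x)$ and $DU(x)$ can be computed from $2^n$ values of $T$.

\emph{The instance.} Fix a simplex in $\R^n$, with vertices $q_0,\ldots,q_n$ and
barycentric coordinates $\pi_j$, whose interior contains $[0,1]^n$. There is
$\theta>0$ such that $\pi_j\ge\theta$ on the cube for all $j$. For
$z=(x,y)\in\R^n\times\R^n$ and $j=0,\ldots,n$, define
\[
B_j(z)=\tfrac12\|x-q_j\|^2+\tfrac12\|y\|^2,\qquad
C_j(z)=B_j(z)-\eta\,y^T(q_j-U(x)).
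\]
Let $X$ be a ball about the origin whose interior contains all points
$(q_j,0)$. Take $\eta=c_0\delta$. If $c_0=c_0(d)$ is small enough, the Hessians
of these $d+2$ functions lie between $\frac12I$ and $\frac32I$ on a larger open
ball. Their gradients on $X$ are bounded by a constant $G$.

Split $\min\{m,(d+2)b\}$ agents into $d+2$ nonempty groups of size at most $b$,
and assign one of the functions to each group. Any remaining agents get the
zero function. There are fewer than $\gamma_{m-b}$ of these. Simulate the
protocol without faults, and let $z=(x,y)$ be its output.

\emph{Consequences of validity.} Choose any one group and a set $F$ of size $b$
containing it. A witness for $F$ puts weight at least $\beta$ on the nonzero
functions. After renormalizing, we get a convex combination
\[
\Phi=\sum_j\mu_jC_j+\sum_j\nu_jB_j
\]
that omits the chosen function and satisfies
$\Phi(z)\le\min_X\Phi+\delta^4/\beta$.

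The gradient of $\Phi$ at $z'\in X$ equals $z'-\bar q+O(\delta)$, where $\bar q$
is in the convex hull of the points $(q_j,0)$. For small $\delta$ it has
positive inner product with $z'$ on the boundary of $X$, so the minimizer of
$\Phi$ is interior. The Hessian bounds then give $\nabla\Phi(z)=O(\delta^2)$.
With $U=U(x)$ and $s=\sum_j\mu_j$, the two blocks of this relation read
\begin{align}
y-\eta\sum_j\mu_j(q_j-U)&=O(\delta^2),\label{eq:yblock}\\
x-U-\sum_j(\mu_j+\nu_j)(q_j-U)+s\eta\,DU(x)^Ty&=O(\delta^2).\label{eq:xblock}
\end{align}
By \eqref{eq:yblock} we have $y=O(\delta)$, so the last term on the left of
\eqref{eq:xblock} is $O(\delta^2)$. Set $\xi=y/\eta$ and $\xi'=x-U-\xi$. Then
\begin{equation}\label{eq:xi}
\xi=\sum_j\mu_j(q_j-U)+O(\delta),\qquad
\xi'=\sum_j\nu_j(q_j-U)+O(\delta).
\end{equation}
The vectors $\xi$ and $\xi'$ depend only on $z$. They do not depend on which
function was omitted.

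\emph{Recovering a fixed point.} The gradients $\nabla\pi_j$ sum to zero, so
$\nabla\pi_j^T\xi\ge0$ for some $j$. Use \eqref{eq:xi} with the combination that
omits $C_j$. Since $\nabla\pi_j^T(q_l-U)=-\pi_j(U)$ for $l\ne j$, we get
\[
0\le\nabla\pi_j^T\xi=-s\,\pi_j(U)+O(\delta)\le-s\theta+O(\delta).
\]
Thus $s=O(\delta)$, and \eqref{eq:xi} gives $\xi=O(\delta)$. The same argument,
applied to $\xi'$ with a suitable $B_j$ omitted, gives $\xi'=O(\delta)$.
Therefore $x-U(x)=O(\delta)$, and so $x-T(x)=O(\delta)$. The clipped point
$\bar x$ satisfies
\[
\|\bar x-T(\bar x)\|_\infty\le\|x-T(x)\|_\infty=O(\delta).
\]
Each evaluation by the protocol costs at most $2^n$ evaluations of $T$. By
Theorem~\ref{thm:hpv}, the protocol makes at least $c\,\delta^{-(n-2)}$
evaluations for some $T$.

\emph{Odd dimension.} If $d=2n+1$, call the extra coordinate $t$. Add
$\frac12t^2$ to each of the $2n+2$ functions, and introduce the further function
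$\frac12\|x-q_0\|^2+\frac12\|y\|^2+\frac12(t-1)^2$. Enlarge $X$ so that the
minimizer of this function is interior. There are again $d+2$ groups. If
$\omega$ is the weight of the new function in $\Phi$, the last coordinate of
$\nabla\Phi(z)$ gives $t-\omega=O(\delta^2)$. Omitting the new function shows
that $t=O(\delta^2)$. Hence $\omega=O(\delta^2)$ in all the combinations. So
\eqref{eq:yblock} and \eqref{eq:xblock} remain true, and the rest of the proof
is unchanged.
\end{proof}

\section{Implications}\label{sec:impl}

The algorithm yields a purely geometric statement, which is a centerpoint
theorem for convex functions with control of the weights.

\begin{corollary}\label{cor:center}
Let $m>(d+1)b$, and let all of $f_1,\ldots,f_m$ satisfy
Assumption~\ref{a:convex}. There is $x\in X$ with the following property. For
every $F\in\cF$, the point $x$ minimizes over $X$ a convex combination of the
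functions $f_i$, $i\notin F$, in which at least $m-|F|-db$ weights are at least
$1/((d+1)(m-|F|-db))$.
\end{corollary}

\begin{proof}
Carry out the algorithm centrally with $A=J$ and exact subgradients. No
communication is needed, and the proof of Theorem~\ref{thm:main} applies to
every choice of $F^*$ at once. Let $N,K\to\infty$, and take a limit point $x$ of
the outputs. By continuity, $\min_{\lambda\in W_F}e_\lambda(x)=0$ for every $F$.
Now apply Lemma~\ref{lem:valid}.
\end{proof}

Suppose that Assumption~\ref{a:net} holds and that entire functions may be
broadcast, as in some of the algorithms of \cite{SV15}. The agents can replace
inadmissible functions by zero and output the lexicographically smallest point
with the property in Corollary~\ref{cor:center}. The optimal guarantee is then
attained with $\eps=0$.

The weights are also close to the ideal ones when faults are rare. If
$\mu\in W_{F^*}$, then $\mu_i-1/h\le\mu_i\,db/h$ for $i\in H$, and therefore
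$\|\mu-u(H)\|_1\le2db/h$. In a learning problem, where $f_i$ is an expected loss
under the data distribution of agent $i$, the output is thus nearly optimal for
a mixture of honest distributions only. This mixture is within total variation
distance $db/h$ of the uniform mixture, however much the distributions differ.

\section{Discussion}\label{sec:disc}

We determined when Byzantine multi-agent convex optimization is solvable in a
synchronous network, and how many honest agents can be guaranteed a substantial
weight. Each dimension costs exactly $b$ such agents. The upper bound comes from
running the subgradient projection method with many stepsize profiles and
selecting one point from the results. The lower bound on evaluations shows that
a fixed point computation is inherent in the task.

Several questions remain. Our bounds on the number of evaluations agree only up
to a constant factor in the exponent, and the lower bound covers only
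deterministic protocols. The constant in \eqref{eq:count} is exponential in $m$,
and we have not tried to make Step~3 efficient. Theorem~\ref{thm:query} does not
exclude a fast method with little memory for a much smaller $\gamma$ when $m$ is
much larger than $db$. Finally, Step~2 relies on exact agreement, so the
argument does not extend directly to deterministic asynchronous systems.

\end{document}
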